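\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[english]{babel}
\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{st}{Statement}
\newtheorem{cj}{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\SL{{\mathfrak{sl}}}

\title{Virtualization and Coloured Invariants of Classical Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The virtualization conjecture says that classical links connected by
Reidemeister moves and virtualizations are isotopic. We do not settle
it. We prove that such links have the same $\SL(N)$-homology for all
$N$ and all exterior colours, and hence the same coloured Jones
polynomials. Thus the volume conjecture implies the virtualization
conjecture for hyperbolic knots, up to a finite ambiguity.

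We also show that all the virtualizations can be performed
simultaneously, that the concordance analogue of the conjecture is
false, and that no projection defined by deleting chords can prove it.
\end{abstract}

\section{Introduction. Basic Notions}

Classical knots embed into virtual knots \cite{Ka1,GPV}. Manturov
\cite{Ma1} constructed a left inverse to this embedding: by deleting
some chords of a Gauss diagram one gets a classical diagram, whose
knot type depends only on the initial virtual knot. So every invariant
of classical knots extends to virtual knots.

Much less is known when one more move, the {\em virtualization}, is
allowed. Here even the embedding is an open problem, posed by Fenn,
Kauffman and Manturov \cite{FKM}; see also \cite{IM}.

\begin{cj}[Virtualization conjecture]\label{vc}
Two classical links connected by a chain of generalized Reidemeister
moves and virtualizations are isotopic.
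\end{cj}

The evidence comes from those invariants which are known to survive
virtualization. These include the Jones polynomial \cite{Ka1} and
Khovanov homology \cite{Ma2}; the same property of the uncoloured
Khovanov--Rozansky homology is pointed out in \cite{IM}. Together with
\cite{KM}, this proves the conjecture when one of the knots is
trivial, see \cite{DKK}.

The usual way to get stronger invariants is cabling, and it fails
here. For example, the Kishino knot can be untied by using
virtualizations, but the Jones polynomial of its $3$-parallel differs
from that of the unknot \cite{KS}. We show that the coloured Jones
polynomials of {\em classical} links are nevertheless preserved. The
point is that a virtualization reverses the order of the strands in a
cable, and this order is immaterial once the strands are merged at a
vertex.

We use Wu's coloured homology \cite{Wu}. Matrix factorizations were
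extended to virtual diagrams by Khovanov and Rozansky \cite{KR2} and,
with colours, by Yonezawa \cite[Appendix A]{Yo}. The reduction of a
coloured crossing to uncoloured ones is Wu's method of ``sliding
bi-gons'', which he applied to the Reidemeister moves. We apply it to
virtualization.

Our results are partial, and Conjecture \ref{vc} remains open.
Section 2 contains the main theorem, its corollaries, and its
reduction to two key theorems, which are proved in Section 3.
Section 4 deals with simultaneous virtualization and with concordance.
In Section 5 we show that the projection of \cite{Ma1} has no analogue
in the presence of virtualization.

\subsection{Gauss diagrams and virtualization}

All links are oriented, and their components are numbered. We identify
a virtual diagram with its Gauss diagram. This consists of oriented
circles, one for each component, and of chords, one for each classical
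crossing. A chord carries the sign of the crossing and an arrow
pointing from the overcrossing to the undercrossing. Diagrams
connected by Reidemeister moves are called {\em equivalent}. Recall
that the second move adds or removes two chords of opposite signs with
adjacent tails and adjacent heads. We call it {\em increasing} when
the chords are added.

\begin{dfn}
A {\em virtualization} (or {\em $Z$-move}) reverses the arrow of one
chord and keeps its sign. Diagrams connected by Reidemeister moves and
virtualizations are {\em $Z$-equivalent}.
\end{dfn}

The same name is sometimes given to the move which keeps the arrow and
changes the sign. We never use that move. Note that $Z$-equivalent
classical links have the same linking numbers.

\subsection{Coloured homology}

Fix $N\ge 2$. By a {\em web diagram} we mean an oriented graph,
possibly with circle components, whose edges are coloured by
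$1,\dots,N$ and whose nodes are of two kinds. At a {\em vertex}, the
sum of the incoming colours equals the sum of the outgoing ones. At a
{\em crossing}, two strands pass through and keep their colours; the
sign and the overcrossing strand are specified. These data determine
the usual planar picture near the crossing. No embedding of the whole
graph is given. A virtual link diagram with coloured components is a
web diagram without vertices.

Let us recall the construction of \cite{Wu}. Put at least two marks on
every edge, and give every mark of colour $m$ its own alphabet of $m$
variables. The marks cut the diagram into arcs, vertices and
crossings. Every piece is assigned a bounded complex of graded matrix
factorizations of finite rank. Its base ring consists of the complex
polynomials which are symmetric in each of the boundary alphabets. Its
potential is $\sum x^{N+1}$ over the outgoing variables minus the same
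sum over the incoming ones. Let $\widehat C(\Gamma)$ be the tensor
product of these complexes over the common alphabets. The normalized
complex $C(\Gamma)$ differs from $\widehat C(\Gamma)$ by a shift of
gradings, determined by the signs and colours of the crossings.

This product uses only the list of pieces and the identification of
their ends. So it is defined for every web diagram, planar or not.

We shall need the following results of \cite{Wu}. Here
$[m]=(q^{m}-q^{-m})/(q-q^{-1})$ and $[m]!=[1][2]\cdots[m]$, where $q$
stands for the shift of the quantum grading.

\begin{enumerate}
\item[(W1)] Up to homotopy equivalence, the complexes do not depend on
the marks. The complex $C$ of a coloured classical tangle is invariant
under the Reidemeister moves \cite[Theorem 1.1]{Wu}.

\item[(W2)] The factorization of a vertex does not depend on the order
of the incoming edges or on the order of the outgoing edges. A tree of
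trivalent splitting vertices is homotopy equivalent to a single vertex
with the same ends. The same holds for merging vertices.

\item[(W3)] Splitting an edge of colour $m$ into $m$ edges of colour
$1$ and merging them again multiplies the complex by $[m]!$. This is
Decomposition (II) of \cite{Wu}, applied repeatedly.

\item[(W4)] The complex $\widehat C$ is invariant under {\em fork
sliding}, that is, under passing a strand over or under a trivalent
vertex.

\item[(W5)] For strands of colour $1$, the complex is that of Khovanov
and Rozansky \cite{KR1}; see \cite[Theorem 1.1]{Wu}.
\end{enumerate}

\begin{rk}\label{local}
The equivalences in (W1)--(W5) hold over the ring of the boundary
alphabets of the fragment in question. Hence they may be tensored with
the complex of an arbitrary remaining part of the diagram. This part
need not be planar.
\end{rk}

For a closed diagram $\Gamma$ the potential vanishes. Take homology
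first with respect to the differential of the factorizations, and then
with respect to the differential of the complex. Starting from
$C(\Gamma)$ and $\widehat C(\Gamma)$, we get spaces $H_N(\Gamma)$ and
$\widehat H_N(\Gamma)$, with a quantum and a homological grading.

These spaces are finite-dimensional. Indeed, the first of the two
homologies is a finitely generated module over the ring of all marks.
At any mark, the derivatives of $\sum x^{N+1}$ with respect to the
elementary symmetric polynomials act on an adjacent piece by
null-homotopic maps. These derivatives generate an ideal of finite
codimension in the ring of that mark, the quotient being the
cohomology ring of a Grassmannian. We write
$P(\Gamma)\in\Z[q^{\pm1},t^{\pm1}]$ for the Poincar\'e polynomial of
$\widehat H_N(\Gamma)$.

\section{Statements of Main Results}

\begin{thm}\label{mainthm}
Let $D$ and $D'$ be $Z$-equivalent virtual link diagrams, and let
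corresponding components have the same colours from $\{1,\dots,N\}$.
Then $H_N(D)$ and $H_N(D')$ are isomorphic as bigraded spaces.
\end{thm}

\begin{crl}\label{jones}
Let $L$ and $L'$ be $Z$-equivalent classical links. Then:
\begin{enumerate}
\item their coloured HOMFLY-PT invariants coincide if all colours are
one-column Young diagrams, and also if all colours are one-row
diagrams;
\item all their coloured Jones polynomials coincide;
\item surgeries on $L$ and $L'$ with the same integer framings have
the same $SU(2)$ Witten--Reshetikhin--Turaev invariants at every
level.
\end{enumerate}
\end{crl}

\begin{proof}
Colour the components by columns of heights $k_1,k_2,\dots$, give them
zero framings, and let $W_L(a,q)\in\Q(q)[a^{\pm1}]$ be the resulting
HOMFLY-PT invariant. For $N\ge\max(2,k_1,k_2,\dots)$, the value
$W_L(q^N,q)$ is the $\SL(N)$-invariant of $L$ coloured by the exterior
powers $\Lambda^{k_i}$. By \cite[Theorem 1.3]{Wu}, the latter is the
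graded Euler characteristic of $H_N(L)$. Both identifications hold up
to a monomial factor which depends only on $N$, the colours and the
linking numbers, and so is the same for $L$ and $L'$.

By Theorem \ref{mainthm}, $W_L(q^N,q)=W_{L'}(q^N,q)$ for infinitely
many $N$. Hence $W_L=W_{L'}$. Transposing all the Young diagrams turns
$W_L(a,q)$ into $\pm W_L(a,q^{-1})$, with a sign depending only on the
colours; see \cite{TVW}. This gives the statement for rows.

For one-row colours, the substitution $a=q^2$ gives the coloured Jones
polynomials, again up to a factor determined by the colours and the
linking numbers. Finally, the surgery formula of \cite{RT} involves
only these polynomials and the linking matrix.
\end{proof}

Let $J_n(K)$ be the Jones polynomial of a knot $K$ coloured by the
$n$-dimensional representation and normalized to be $1$ for the
unknot. The volume conjecture \cite{Kas,MM} for a hyperbolic knot $K$
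says that
$$
\lim_{n\to\infty}\frac{2\pi}{n}\log\bigl|J_n(K)(e^{2\pi i/n})\bigr|
=\operatorname{vol}(S^3\setminus K).
$$

\begin{crl}\label{vol}
Every $Z$-equivalence class contains only finitely many hyperbolic
knots which satisfy the volume conjecture, and they all have the same
volume.
\end{crl}

Indeed, the volumes coincide by Corollary \ref{jones}. There are only
finitely many complete hyperbolic $3$-manifolds of a given finite
volume \cite{Th}. A knot is determined by its complement up to
orientation and mirror image \cite{GL}.

We prove Theorem \ref{mainthm} by treating first the uncoloured
crossings, and then all the others.

\begin{thm}\label{thin}
Let $\Gamma$ be a closed web diagram, and let $\Gamma'$ be obtained by
virtualizing a crossing of two strands of colour $1$. Then
$P(\Gamma')=P(\Gamma)$.
\end{thm}

For uncoloured links this is the property mentioned in \cite{IM}. We
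need it for webs, so we include a proof.

\begin{thm}\label{thick}
The same is true for a crossing of strands of arbitrary colours.
\end{thm}

\begin{proof}[Proof of the Main Theorem (Theorem \ref{mainthm})]
A Reidemeister move on a Gauss diagram replaces a classical tangle by
an isotopic one and leaves the rest unchanged. By (W1) and Remark
\ref{local}, it preserves $H_N$. A virtualization preserves
$\widehat H_N$ by Theorem \ref{thick}. It changes neither signs nor
colours, so it also preserves the normalizing shift.
\end{proof}

\section{Proofs of Key Theorems}

\subsection{The Proof of Theorem \ref{thin}}

Draw the crossing with both strands directed upwards. Let $x_1,x_2$ be
the variables at the upper left and upper right ends, and let
$y_1,y_2$ be those at the lower left and lower right ends. The strands
go from $y_1$ to $x_2$ and from $y_2$ to $x_1$.

Let $A$ be the factorization of the oriented smoothing, which consists
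of the arcs $y_1\to x_1$ and $y_2\to x_2$. Let $B$ be the
factorization of the vertex with these four ends (the wide edge of
\cite{KR1}). By (W5), the complex of the crossing is, up to shifts,
$$
A\xrightarrow{\ \chi_0\ }B\qquad\mbox{or}\qquad
B\xrightarrow{\ \chi_1\ }A,
$$
according to the sign. The maps $\chi_0,\chi_1$ have quantum degree
$1$.

Morphisms of this degree are unique up to homotopy and a scalar.
Indeed, the space of homotopy classes of morphisms is the homology of
the tensor product of the target with the dual of the source. In both
cases this is the homology of the closed web obtained by closing up
the wide edge with two arcs, shifted by $q^{2N-2}$; see
\cite{KR1,Wu}. Its graded dimension is
$$
q^{2N-2}[N][N-1]=q+(\mbox{terms of higher degree}).
$$

Now virtualize the crossing. The other strand becomes the
overcrossing, while the sign is kept. So the new local picture is the
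old one with the ends relabelled by the involution
$$
s:\quad x_1\leftrightarrow x_2,\qquad y_1\leftrightarrow y_2 .
$$
Thus the new complex is obtained from the old one by the substitution
$s$. This substitution interchanges the two arcs of $A$, so
$s(A)\cong A$. By (W2), $s(B)\cong B$. These isomorphisms preserve the
gradings, and they make $s$ act by an invertible linear map on the
one-dimensional space containing $\chi_i$. So $s(\chi_i)$ is homotopic
to a non-zero multiple of $\chi_i$.

After rescaling one of the two terms, we get an isomorphism between
the old and the new complex over the ring of $x_1,x_2,y_1,y_2$. It
remains to tensor it with the complex of the rest of $\Gamma$.
\hfill$\Box$

\subsection{The Proof of Theorem \ref{thick}}

Let the crossing $v$ have sign $\varepsilon$, and let its strands $a$
and $b$ have colours $m$ and $n$. Just before $v$, split $a$ into $m$
edges of colour $1$ and merge them again. Do the same with $b$. By
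(W3), this multiplies $P$ by $[m]!\,[n]!$.

Represent the two merging vertices by trivalent trees, and slide these
trees forward through $v$, one fork at a time. Then contract each tree
to a vertex again. By (W2) and (W4), this does not change $P$. Denote
the resulting web diagram by $\Gamma_v$. We have
\begin{equation}\label{cable}
P(\Gamma_v)=[m]!\,[n]!\,P(\Gamma).
\end{equation}

In $\Gamma_v$ the crossing $v$ is replaced by the following fragment.
The incoming edge of $a$ splits at one vertex into strands
$a_1,\dots,a_m$ of colour $1$, which merge at another vertex into the
outgoing edge of $a$. Likewise, $b$ is replaced by $b_1,\dots,b_n$.
Between the vertices, these strands form an $m\times n$ grid. We
number them so that
\begin{quote}
every $a_i$ meets $b_1,\dots,b_n$ in this order, every $b_j$ meets
$a_1,\dots,a_m$ in this order, and all $mn$ crossings have sign
$\varepsilon$.
\end{quote}

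This description does not mention which of $a,b$ is the overcrossing.
That choice affects just two things: the arrows at the $mn$ crossings,
and whether the thin edges at the four vertices are numbered from left
to right or from right to left. By (W2), the latter has no effect on
the complex.

So $\Gamma'_v$ is obtained from $\Gamma_v$ by virtualizing $mn$
crossings of colour $1$. Theorem \ref{thin} gives
$P(\Gamma'_v)=P(\Gamma_v)$. Now apply (\ref{cable}) to both $\Gamma$
and $\Gamma'$, and cancel the non-zero factor $[m]!\,[n]!$ in the
integral domain $\Z[q^{\pm1},t^{\pm1}]$. \hfill$\Box$

\section{Simultaneous Virtualization and Concordance}

In a $Z$-equivalence, virtualizations and Reidemeister moves may
alternate many times. It turns out that this alternation can be
avoided.

\begin{thm}\label{once}
Let $D$ and $D'$ be $Z$-equivalent diagrams. Then there is a diagram
$E$, obtained from $D$ by increasing second Reidemeister moves only,
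such that virtualizing some crossings of $E$ gives a diagram
equivalent to $D'$.
\end{thm}

\begin{crl}
Conjecture \ref{vc} is equivalent to the following special case: if
two virtual diagrams differ only in their arrows, and each of them is
equivalent to a classical link, then these two links are isotopic.
\end{crl}

The corollary follows at once by taking $D$ and $D'$ classical. To
prove the theorem, we record the future virtualizations in a word
which cancels as long as they have not been performed.

\begin{dfn}
A {\em pattern} $w$ on $D$ consists of:
\begin{enumerate}
\item distinct points $p_1,\dots,p_n$ on the circles of $D$, away from
the chord ends, each with a direction along its circle (which need not
agree with the orientation);
\item a word in the letters $a=(i,j,\varepsilon)$, where $i\ne j$ and
$\varepsilon=\pm$, with some occurrences of letters underlined.
\end{enumerate}
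Put $a^{-1}=(i,j,-\varepsilon)$. We require that the word, with the
underlining ignored, be freely reducible to the empty word.
\end{dfn}

Thicken the points $p_i$ to short intervals. For every letter
$(i,j,\varepsilon)$, add a chord of sign $\varepsilon$ from the $i$-th
interval to the $j$-th one. In each interval, let the ends follow one
another, in the chosen direction, in the order of the letters. Denote
the result by $D(w)$. Let $D^*(w)$ be obtained from it by virtualizing
the underlined chords.

Inserting a pair $aa^{-1}$ is an increasing second Reidemeister move,
whatever the directions are. Hence $D(w)$ is obtained from $D$ by such
moves.

\begin{st}\label{slide}
Let $c$ be a chord of $D$ with ends $e,e'$. Let the point $p_i$ of a
pattern $w$ lie immediately next to $e$, and choose either side of
$e'$. Then there is a pattern $w'$ with $D^*(w')$ equivalent to
$D^*(w)$, whose points are obtained by moving $p_i$ across $e$ and
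adding one point immediately next to $e'$, on the chosen side.
\end{st}

\begin{proof}
Put a new point $p_{n+1}$ immediately next to $e'$, on the side
opposite to the chosen one.

If $p_i$ is directed towards $e$, direct $p_{n+1}$ towards $e'$.
Lengthen the two intervals so that they contain $e$ and $e'$. Then $c$
becomes a letter $a$, and together with the added chords it spells
$wa$. By a second Reidemeister move, replace this by
$a\cdot a^{-1}wa$. Regard the first letter as the chord $c$, and put
$w'=a^{-1}wa$, with the same underlined letters as in $w$. Both points
have now passed to the other sides of $e$ and $e'$.

If $p_i$ is directed away from $e$, direct $p_{n+1}$ away from $e'$.
Replace $aw$ by $awa^{-1}\cdot a$, regard the last letter as $c$, and
put $w'=awa^{-1}$.

In both cases $w'$ is freely trivial. The move involves no underlined
chord, so it also takes $D^*(w)$ to $D^*(w')$.
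\end{proof}

\begin{proof}[Proof of Theorem \ref{once}]
We look for a pattern $w$ on $D$ with $D^*(w)$ equivalent to $D'$;
then $E=D(w)$ is as required. We use induction on the number of moves
from $D$ to $D'$, starting with the empty pattern. Let the first move
take $D$ to $D_1$, and let $w_1$ be a suitable pattern on $D_1$.

Suppose this move is a Reidemeister move. The ends of the chords of
$D_1$ which take part in it are paired by at most three short arcs,
and each of these ends bounds exactly one such arc. By Statement
\ref{slide}, we may push the points of $w_1$ out of the short arcs one
at a time, always putting the new point outside the short arcs. After
finitely many steps, the arcs contain no points of the pattern. Then
the move from $D_1$ to $D$ can be performed in the presence of the
added chords, and we get the required pattern on $D$.

Suppose the move virtualizes a chord $c$ of $D$. Add two points
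immediately after the ends of $c$, directed along the orientation. Let
$a$ be the letter on these two points which has the sign and the arrow
of $c$. Put $w=w_1a^{-1}\underline{a}$. In $D^*(w)$, the chord $c$
cancels with $a^{-1}$, and the virtualized copy of $c$ takes its
place. So $D^*(w)$ is equivalent to $D_1^*(w_1)$.
\end{proof}

\subsection{Concordance}

A {\em saddle} cuts the circles of a Gauss diagram at two points and
reconnects them in the other way compatible with the orientation. A
virtual knot is {\em slice} if it can be taken to the empty diagram by
Reidemeister moves, saddles, and births and deaths of trivial circles,
so that the surface swept out is a disc. Boden and Nagel \cite{BN}
proved that a classical knot which is slice in this sense is slice in
the classical sense. With virtualization, this is no longer true.

A knot is {\em strongly negative amphichiral} if it has a long
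representative $\gamma:\mathbb R\to\mathbb R^3$ with
$\gamma(-t)=-\gamma(t)$. The simplest non-trivial example is the
figure-eight knot. In that case the next theorem goes back to
Kauffman's virtual stevedore knot \cite{Ka2}.

\begin{thm}\label{amph}
Every strongly negative amphichiral knot has a classical diagram which
becomes slice after virtualizing half of its crossings.
\end{thm}

\begin{proof}
Project $\gamma$ along a generic direction. The Gauss diagram is then
symmetric under $t\mapsto-t$, and we may place its chord ends at
$\pm1,\dots,\pm n$. The map $x\mapsto-x$ reverses the orientation of
space and of both strands at each crossing. So the chords $\{i,j\}$
and $\{-i,-j\}$ have opposite signs. In particular, they are distinct,
and $|i|\ne|j|$.

This map also reverses heights, so the symmetry takes tails to heads.
Virtualize one chord in each symmetric pair. Now the symmetry takes
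tails to tails.

Perform $n-1$ saddles, at the pairs of points $\pm(k+\frac12)$ for
$k=1,\dots,n-1$. We get $n$ circles, the $k$-th of which carries just
the ends $k$ and $-k$. The chords $\{i,j\}$ and $\{-i,-j\}$ now have
adjacent tails, adjacent heads and opposite signs, so they cancel.
There remain $n$ trivial circles, which we cap off. The surface swept
out is connected and has Euler characteristic $n-(n-1)=1$, so it is a
disc.
\end{proof}

Miller \cite{Mi} constructed strongly negative amphichiral knots of
arbitrarily large topological $4$-genus. So we get the following

\begin{crl}
Classical knots of arbitrarily large $4$-genus are $Z$-equivalent to
slice virtual knots. In particular, the classical concordance group
does not embed into virtual knots modulo concordance and
virtualization.
\end{crl}

\section{Problems with the existence of a projection}

A natural way to attack Conjecture \ref{vc} would be to follow
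\cite{Ma1}: delete some chords of every diagram, possibly reverse some
arrows, and obtain a classical knot which depends only on the
$Z$-equivalence class. This cannot be done.

\begin{thm}\label{noproj}
There is a diagram with five chords, $Z$-equivalent to the trefoil,
such that every classical diagram obtained from it by deleting chords
and reversing arrows represents the unknot.

Hence no map defined by deleting chords and reversing arrows takes all
virtual knot diagrams to classical ones, preserves the types of
classical diagrams, and takes $Z$-equivalent diagrams to isotopic
knots.
\end{thm}

\begin{proof}
The trefoil has the cyclic Gauss word $(1\,2)\,3\,(1)\,(2)\,3$, with
all signs positive. After suitable virtualizations, the three
bracketed intervals form the braid $\sigma_1\sigma_2$: its first
strand meets the second strand at the crossing $1$, and then the third
strand at the crossing $2$.

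Replace this braid by the equal braid
$\sigma_2^{-1}\sigma_1\sigma_2\sigma_1$, and call the four crossings
$4,2,1,5$, in this order. The three strands now read $(2\,1)$,
$(4\,1\,5)$ and $(4\,2\,5)$. So the trefoil is $Z$-equivalent to a
diagram with the word
$$
2\;1\;3\;4\;1\;5\;4\;2\;5\;3 .
$$
Its linked pairs of chords are $13$, $32$, $25$, $54$ and $41$. They
form a pentagon.

In a classical knot diagram, every chord is linked with an even number
of chords. Besides, for any two unlinked chords, the number of chords
linked with both is even \cite{Ro}. Neither condition involves arrows.

The whole pentagon violates the second condition, since only the chord
$3$ is linked with both $1$ and $2$. A proper subset of its vertices
spans a union of paths. By the first condition, each of these paths
must be a single vertex. So in a classical subdiagram no two chords
are linked, and all chords can be removed by first Reidemeister moves.
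\end{proof}

Corollary \ref{jones} cannot finish the proof of the conjecture
either, because mutant knots have the same coloured Jones polynomials
\cite{MT}. The proof of Theorem \ref{thick} requires all strands of a
cable to merge at one vertex, so it does not apply to the Young
diagram $(2,1)$, the first colour which can distinguish mutants. We do
not know whether the Conway knot and the Kinoshita--Terasaka knot are
$Z$-equivalent.

\end{document}
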